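\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title[Repulsion in quasilinear MOND]{Repulsion of positive masses in quasilinear MOND via separation of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in the quasilinear formulation of modified Newtonian dynamics (QUMOND), two bodies of positive mass which are separated by a plane can repel each other. In fact, the acceleration of one of them can be any prescribed vector. This holds for every non-constant interpolating function with mild regularity and growth. It disproves Milgrom's push-pull conjecture for QUMOND and for the other ``practically linear'' field theories, including the analog of Born--Infeld electrostatics. The bodies are built from masses placed at many different scales, whose effects add up.
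\end{abstract}
\maketitle

\section{Introduction}

We consider the direction of the force between two bodies whose field is governed by the system
\begin{equation}\label{1.1}
\Delta u=4\pi\rho,\qquad \Delta\phi=\nabla\cdot\big(\nu(|\nabla u|)\nabla u\big)
\end{equation}
on $\R^3$, with $\nabla u$ and $\nabla\phi$ vanishing at infinity. Here $\rho$ is a compactly supported density, $u$ is its Newtonian potential, and $\phi$ is the potential that acts on matter. When $\nu(s)\sim s^{-1/2}$ as $s\to0$ and $\nu(s)\to1$ as $s\to\infty$, this is the {\it quasilinear formulation of modified Newtonian dynamics} (QUMOND), introduced by Milgrom \cite{M10} and widely used in simulations of galaxies (see \cite{FM,LFK}). With other choices of $\nu$, and with the sign of all forces reversed, \eqref{1.1} describes the {\it practically linear} theories of electrostatics from \cite{M12}.

We assume that $\nu\in C^2((0,\infty))$ is positive and that for some $\alpha\in(0,1)$ and $C<\infty$,
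\begin{equation}\label{1.2}
\nu(s)+s|\nu'(s)|\le C(1+s^{\alpha-1})\qquad\text{for } s>0.
\end{equation}
Examples are the MOND functions $\frac12+(\frac14+\frac1s)^{1/2}$ and $(1-e^{-\sqrt s})^{-1}$, their weak-field limit $s^{-1/2}$, and the Born--Infeld function $(1+s^2)^{-1/2}$. All four are decreasing. We let $A(\xi):=\nu(|\xi|)\xi$ and $A(0):=0$. Integration of \eqref{1.2} along segments gives
\begin{equation}\label{1.3}
|A(\xi)-A(\eta)|\le C\big(|\xi-\eta|^\alpha+|\xi-\eta|\big)\qquad\text{for } \xi,\eta\in\R^3.
\end{equation}

The Newtonian field $N_\rho:=-\nabla u$ and the actual field $g_\rho:=-\nabla\phi$ are then
\begin{equation}\label{1.4}
N_\rho=E*\rho,\qquad g_\rho=\PP[A(N_\rho)],
\end{equation}
where $E(x):=-x/|x|^3$ and $\PP:=\nabla\Delta^{-1}\nabla\cdot$ is the Helmholtz projection onto gradients (compare \cite{Fr}). These formulas also make sense for finitely many point masses, away from their locations. A {\it body} is a summand $\beta$ of $\rho$. The {\it force} on it is $\int\beta g_\rho\,dx$, and its {\it acceleration} is the force divided by $\int\beta\,dx$. Its {\it Newtonian acceleration} is defined in the same way, with $N_\rho$ in place of $g_\rho$.

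Since superposition is not available, it is not clear that positive masses attract. A precise form of this question is Milgrom's {\it push-pull conjecture}. Suppose that $\rho=\rho_1+\rho_2+\rho_3$, where $\rho_1\ge0$ lies between two parallel planes, $\rho_2\ge0$ lies on one side of this slab, and $\rho_3\le0$ lies on the other. The conjecture asserts that the component of the force on $\rho_1$ normal to the planes points to the side of $\rho_2$. For $\rho_3=0$ it says that two positive masses separated by a plane attract each other.

The conjecture was first made in \cite{M02} for the nonlinear Poisson equation
\begin{equation}\label{1.5}
\nabla\cdot\big(\mu(|\nabla\phi|)\nabla\phi\big)=4\pi\rho,
\end{equation}
which is the older formulation of MOND due to Bekenstein and Milgrom \cite{BM}. Several cases were proved there by means of the comparison principle. One of them is the attraction of two bodies when one is spherically symmetric with a decreasing density. The conjecture was then stated for \eqref{1.1} in \cite{M12}, where it is observed to hold if one of the bodies has one-dimensional symmetry and the other two are test bodies. The two formulations agree for spherically symmetric sources, and they yield the same force between two point masses in the weak-field limit \cite{M10,M14}. It is also known that in MOND the effective density $\Delta\phi/4\pi$ can be negative \cite{M86}, and that the field of a mass in an external field need not be central \cite{M10,BZ}. Neither effect by itself gives repulsion across a separating plane, and we know of no earlier example of it.

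Here we show that the conjecture fails for \eqref{1.1} as soon as $\nu$ is not constant. The mechanism is easiest to see when $\nu$ is decreasing. Place a test particle at the origin and a mass above it, and add two equal small masses on opposite sides of the particle, at its own height. They do not change the Newtonian field at the origin. However, the field of the upper mass induces a dipole around each of them, and these dipoles slightly weaken the upward pull on the particle. Their strength is determined by the Newtonian field, which has not been weakened. So a second pair, at a smaller scale, removes the same amount again, and sufficiently many pairs reverse the force.

For a general $\nu$ we regard the insertion of mass at a new, much smaller scale as a move acting on the pair $(N_\rho(0),g_\rho(0))$, and we determine which pairs can be reached. Sums over separated scales are a classical way of showing that singular integrals are unbounded on $L^\infty$. The difficulty here is that the input of $\PP$ must have the form $A(N_\rho)$, with $\rho$ non-negative and supported in a half-space.

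Let $H:=\{x\in\R^3\,|\,x_3>0\}$ and $\Pi:=\partial H$. Our main result is the following.

\begin{theorem}\label{T.1.1}
Assume \eqref{1.2} and let $\nu$ be non-constant.

{\rm (i)} For any $v\in\R^3$, $\xi\in H$, and $\eps>0$ there are non-zero bodies $0\le\rho_\pm\in C_c^\infty(\pm H)$, with $\rho_-$ spherically symmetric and radially non-increasing about its center, such that in the field of $\rho_++\rho_-$ the acceleration of $\rho_-$ equals $v$ and its Newtonian acceleration is within $\eps$ of $\xi$.

{\rm (ii)} If $\nu$ is also non-increasing, then there are $t,m_0,c,C>0$ such that for all $m\in(0,m_0)$ and $J\ge1$, the system of point masses
\begin{equation}\label{1.6}
\rho:=t\delta_{e_3}+\sum_{k=1}^J m4^{-k}\big(\delta_{2^{-k}e_1}+\delta_{-2^{-k}e_1}\big)
\end{equation}
satisfies $N_\rho(0)=te_3$ and $g_\rho(0)\cdot e_3\le C-cm^{3/2}J$.

In particular, under \eqref{1.2} the push-pull conjecture for \eqref{1.1} holds only when $\nu$ is constant.
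\end{theorem}

{\it Remarks.} 1. With $v=-e_3$ in (i), the lower body is pushed straight away from the separating plane. In (ii), with $J$ large, a test particle just below the origin is pushed away from the half-space containing all the masses. For constant $\nu$ we have $g_\rho=\nu N_\rho$, and the conjecture holds by superposition.
\smallskip

2. With $v=0$ in (i), the force and the torque on each of the two bodies vanish. Thus \eqref{1.1} admits static configurations of two rigid bodies of positive mass separated by a plane.
\smallskip

3. Repulsion also occurs between a homogeneous ball and a connected homogeneous solid of the same density, and it persists if one adds a small non-zero third body $\rho_3$. The conjectured rule for two bodies of opposite signs fails as well.
\smallskip

4. If \eqref{1.2} holds with $\alpha=\frac12$ and $s^{1/2}\nu(s)\to1$ as $s\to0$, then repulsion occurs with $\sup|N_\rho|$ arbitrarily small, that is, entirely within the weak-field regime of MOND.
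\smallskip

5. The theorem concerns \eqref{1.1} only, and not \eqref{1.5}. Our examples are hierarchical. We do not estimate the constants in (ii), and we make no claim that the effect occurs in observed systems.
\smallskip

Remarks 2--4 are proved at the end of Section \ref{S2}.

The main ingredient is a description of the field of one point mass in a uniform Newtonian field $\xi$, which we state separately. Let $T:=\PP-I$, so that $T[A(N_\rho)]=g_\rho-A(N_\rho)$ is the divergence-free correction to the algebraic law $g=A(N)$. We write $\hat x:=x/|x|$ and $P_2(z):=\frac12(3z^2-1)$, and for $\xi\ne0$ we let
\[
\Psi_\xi(\eta):=A(\xi+\eta)-A(\xi)-DA(\xi)\eta .
\]
Since $A$ is $C^2$ near $\xi$ and satisfies \eqref{1.3}, we have
\begin{equation}\label{1.7}
|\Psi_\xi(\eta)|\le C_\xi\min\{|\eta|,|\eta|^2\}.
\end{equation}
Hence $\Psi_\xi(E)$ is integrable, and by rotational symmetry there is $\kappa:(0,\infty)\to\R$ such that
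\begin{equation}\label{1.8}
\int_{\R^3}\Psi_\xi(E(x))\,dx=\kappa(|\xi|)\,\xi .
\end{equation}
This is $4\pi$ times the induced dipole mentioned above.

\begin{lemma}\label{L.1.2}
Assume \eqref{1.2}, let $\xi\ne0$, and put $s:=|\xi|$ and $d_\xi:=T[A(\xi+E)-A(\xi)]$.

{\rm (i)} We have $T[DA(\xi)E](x)=s\nu'(s)P_2(\hat\xi\cdot\hat x)\,x/|x|^3$.

{\rm (ii)} The field $d_\xi$ is continuous on $\R^3\setminus\{0\}$. If $\kappa(s)\xi_3\neq0$, then $d_\xi\cdot e_3$ takes both positive and negative values on $\Pi\setminus\{0\}$.

{\rm (iii)} If $\nu$ is non-constant, then $\kappa\not\equiv0$. If it is also non-increasing, then $\kappa$ takes a negative value.
\end{lemma}

Part (i) is the known linear response in an external field \cite{M10}, and we include its short proof. That term is radial, so its normal component vanishes on $\Pi$. Parts (ii) and (iii) concern the nonlinear remainder.

\section{Proof of Theorem \ref{T.1.1} (using Lemma \ref{L.1.2})}\label{S2}

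We first recall standard properties of $\PP$ (see \cite[Chapters II and III]{St}). It is bounded on $L^p(\R^3;\R^3)$ for $1<p<\infty$, and so acts on the space $\cX$ of finite sums of fields from these spaces. It commutes with translations, rotations, and dilations. It fixes the gradients in $\cX$ and annihilates the divergence-free fields in $\cX$, and $TF$ is divergence-free for each $F\in\cX$. On any open set where $F$ is locally H\"older continuous, $\PP F$ is continuous and for each $r>0$,
\begin{equation}\label{2.1}
\PP F(x)=\frac13F(x)+\int_{|y|<r}K(y)[F(x+y)-F(x)]\,dy+\int_{|y|>r}K(y)F(x+y)\,dy,
\end{equation}
where
\[
K(y):=\frac{I-3\hat y\otimes\hat y}{4\pi|y|^3}.
\]

Suppose that densities $\rho_k$ are supported in a fixed ball and converge to $\rho$ weakly-$*$ in $L^\infty$. Then the fields $N_{\rho_k}$ are bounded in $C^{1/2}$, satisfy $|N_{\rho_k}(x)|\le C(1+|x|)^{-2}$, and converge uniformly to $N_\rho$. By \eqref{1.3} and dominated convergence in \eqref{2.1}, we get $g_{\rho_k}(x_k)\to g_\rho(x)$ whenever $x_k\to x$. That is,
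\begin{equation}\label{2.2}
g_{\rho_k}\to g_\rho\qquad\text{locally uniformly.}
\end{equation}

By a {\it bump} we mean a non-zero, non-negative function in $C_c^\infty(\R^3)$ which is spherically symmetric and radially non-increasing about some point. Let $\cM$ be the set of non-negative functions in $C_c^\infty(H)$, and let $S$ be the closure in $\R^3\times\R^3$ of
\[
\big\{\big(N_\rho(0),\,T[A(N_\rho)](0)\big)\,\big|\,\rho\in\cM\big\}.
\]
The first four steps below prove that
\begin{equation}\label{2.3}
H\times\R^3\subseteq S .
\end{equation}

\smallskip
{\it Step 1: Adding a scale.} For $\xi\in\R^3$ and $\sigma\in\cM$ let
\[
D(\xi,\sigma):=T[A(\xi+N_\sigma)-A(\xi)](0).
\]
This is continuous in $\xi$, again by dominated convergence in \eqref{2.1}. Take $\rho\in\cM$, let $\xi:=N_\rho(0)$, and put $\sigma_\delta(x):=\delta^{-1}\sigma(x/\delta)$. Then $\sigma_\delta\in\cM$ and $N_{\sigma_\delta}(x)=N_\sigma(x/\delta)$. Consider
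\[
R_\delta:=A(N_\rho+N_{\sigma_\delta})-A(N_\rho)-A(\xi+N_{\sigma_\delta})+A(\xi).
\]
All arguments of $A$ here are bounded uniformly in $\delta$. We can pair the four terms so that the arguments differ by $N_\rho-\xi$, or so that they differ by $N_{\sigma_\delta}$. Hence \eqref{1.3} gives
\[
|R_\delta(x)|\le C\min\big\{|x|^\alpha,(\delta/|x|)^{2\alpha}\big\}.
\]
Then $|TR_\delta(0)|\le C\delta^{2\alpha/3}$ by \eqref{2.1} with $r=\delta^{2/3}$. Since $T$ commutes with dilations,
\begin{equation}\label{2.4}
T[A(N_{\rho+\sigma_\delta})](0)=T[A(N_\rho)](0)+D(\xi,\sigma)+O(\delta^{2\alpha/3}).
\end{equation}
We also have $N_{\rho+\sigma_\delta}(0)=\xi+N_\sigma(0)$. After letting $\delta\to0$ and taking closures, we obtain
\begin{equation}\label{2.5}
(\xi,d)\in S\quad\Longrightarrow\quad\big(\xi+N_\sigma(0),\,d+D(\xi,\sigma)\big)\in S .
\end{equation}

\smallskip
{\it Step 2: Weak masses.} For $\xi\neq0$ and a unit vector $\omega$ let
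\[
b(\xi,\omega):=-|\xi|\nu'(|\xi|)P_2(\hat\xi\cdot\omega)\,\omega .
\]
For $\sigma\in\cM$ and small $\tau>0$, the field $\Psi_\xi(\tau N_\sigma)$ is bounded by $C\tau^2(1+|x|)^{-4}$ and its gradient by $C\tau^2$. So \eqref{2.1} and Lemma \ref{L.1.2}(i), convolved with $\sigma$, yield
\begin{equation}\label{2.6}
D(\xi,\tau\sigma)=\tau\int b(\xi,\hat y)\frac{\sigma(y)}{|y|^2}\,dy+O(\tau^2).
\end{equation}
The error is uniform for $\xi$ in compact subsets of $\R^3\setminus\{0\}$. Both \eqref{2.4} and \eqref{2.6} are also uniform when $\sigma\in\cM$ ranges over a bounded subset of a finite-dimensional space.

We claim that if $\xi\in H$, $\omega_3\ge0$, and $\ell>0$, then
\begin{equation}\label{2.7}
(\xi,d)\in S\quad\Longrightarrow\quad\Big(\xi+\ell\omega,\ d+\int_0^\ell b(\xi+\tau\omega,\omega)\,d\tau\Big)\in S .
\end{equation}
When $\omega_3>0$, let $\sigma\in\cM$ be a bump of unit mass centered at $\omega$, so that $N_\sigma(0)=\omega$. Apply \eqref{2.5} $k$ times with $\frac\ell k\sigma$ in place of $\sigma$. By \eqref{2.6}, the total increment of $d$ is a Riemann sum plus $O(k^{-1})$. We obtain \eqref{2.7} by letting $k\to\infty$ and then shrinking the support of $\sigma$. The case $\omega_3=0$ follows because $S$ is closed. In that case we call \eqref{2.7} a {\it horizontal move}. Since $b(\xi,\omega)$ is parallel to $\omega$, a horizontal move changes neither $\xi_3$ nor $d_3$.

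\smallskip
{\it Step 3: A point mass on the plane.} Let $\xi\in H$ and $y\in\Pi\setminus\{0\}$, and let $\sigma_k\in\cM$ be a bump of unit mass and radius $\frac1k$, centered at $y+\frac2ke_3$. Then $N_{\sigma_k}\to E(\cdot-y)$ in $L^1_{\rm loc}$, and also in $C^1$ on compact sets not containing $y$. These fields are uniformly $O(|x|^{-2})$ at infinity. From \eqref{1.3} and \eqref{2.1} with $r=|y|/2$ we get $D(\xi,\sigma_k)\to d_\xi(-y)$. Hence \eqref{2.5} gives
\begin{equation}\label{2.8}
(\xi,d)\in S\quad\Longrightarrow\quad\big(\xi+y/|y|^{3},\ d+d_\xi(-y)\big)\in S .
\end{equation}
This move does not change $\xi_3$, but it may change $d_3$.

\smallskip
{\it Step 4: Closed sequences of moves.} By Lemma \ref{L.1.2}(iii), there are $s_1,s_2>0$ with $\nu'(s_1)\ne0$ and $\kappa(s_2)\ne0$. Fix any $t\in(0,\min\{s_1,s_2\})$ and let
\[
S_t:=\{d\,|\,(te_3,d)\in S\},\qquad \Gamma:=\{w\in\R^3\,|\,S_t+w\subseteq S_t\}.
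\]
A bump of mass $t$ centered at $e_3$ shows that $S_t\ne\emptyset$. The set $\Gamma$ is closed under addition. It is also invariant under rotations about the $x_3$-axis because $S_t$ is. The increments in \eqref{2.7} and \eqref{2.8} do not depend on $d$. So whenever a sequence of these moves takes the first component from $te_3$ back to $te_3$, the total increment of $d$ belongs to $\Gamma$.

Let $\xi:=(h,0,t)$, with $h>0$ such that $|\xi|=s_1$. We move horizontally from $te_3$ to $\xi$, go around the equilateral triangle with side length $\ell$ and side directions $\omega^j:=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3,0)$, and return to $te_3$. The first and last increments cancel because $b$ is odd in $\omega$. Using $\sum_j\omega^j=0$ and $\sum_j(\omega^j_1)^2\omega^j=\frac34e_1$, we find that the total increment is a horizontal vector equal to
\[
\ell\sum_{j=0}^2b(\xi,\omega^j)+o(\ell)=-\frac{9h^2\nu'(s_1)}{8s_1}\,\ell e_1+o(\ell).
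\]
It is non-zero for small $\ell$. Every horizontal vector is a finite sum of its rotations, so $\Pi\subseteq\Gamma$.

Next choose $\xi$ with $\xi_3=t$ and $|\xi|=s_2$. We move horizontally from $te_3$ to $\xi$, apply \eqref{2.8}, and return horizontally to $te_3$. This gives $w\in\Gamma$ with $w_3=d_\xi(-y)\cdot e_3$. By Lemma \ref{L.1.2}(ii) and connectedness of $\Pi\setminus\{0\}$, these numbers cover a neighborhood of $0$ as $y$ varies. Together with $\Pi\subseteq\Gamma$, this shows that $\Gamma=\R^3$, and so $S_t=\R^3$.

Given any $\xi\in H$, we now take $t<\xi_3$ and use \eqref{2.7} to move from $te_3$ to $\xi$. This only adds a fixed vector to $d$, and \eqref{2.3} follows.

\smallskip
{\it Step 5: Proof of} (i). By \eqref{2.3}, the pair $(N_\rho(0),g_\rho(0))$ with $\rho\in\cM$ can be made arbitrarily close to any point of $H\times\R^3$. To obtain the exact value $v$, we add one more scale, with three free parameters.

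Let $\xi\in H$ be as in the theorem, $s:=|\xi|$, and
\[
\Phi(\zeta,\sigma):=A(\zeta+N_\sigma(0))-A(\zeta)+D(\zeta,\sigma).
\]
Then \eqref{2.4} says that $g_{\rho+\sigma_\delta}(0)\to g_\rho(0)+\Phi(N_\rho(0),\sigma)$ as $\delta\to0$. By \eqref{2.6}, the part of $\Phi(\xi,\sigma)$ linear in $\sigma$ is $\int q(\hat y)|y|^{-2}\sigma(y)\,dy$, where
\[
q(\omega):=DA(\xi)\omega+b(\xi,\omega)=\big[\nu(s)-s\nu'(s)P_2(\hat\xi\cdot\omega)\big]\omega+s\nu'(s)(\hat\xi\cdot\omega)\hat\xi .
\]
We have $q(\hat\xi)=\nu(s)\hat\xi\neq0$, and the square bracket is a non-zero polynomial in $\hat\xi\cdot\omega$. Hence the vectors $q(\omega)$ with $\omega\in H$ span $\R^3$. So there are bumps $\sigma^1,\sigma^2,\sigma^3\in\cM$ and an invertible matrix $L$ such that for $\tau\in[0,\infty)^3$ and $\sigma(\tau):=\sum_i\tau_i\sigma^i$,
\[
\Phi(\xi,\sigma(\tau))=L\tau+O(|\tau|^2)\qquad\text{as }\tau\to0.
\]
Let $B\subseteq[0,\infty)^3$ be the closed ball with radius $r$ and center $\tau^0:=(r,r,r)$. We fix $r$ so small that on $B$,
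\[
|L^{-1}\Phi(\xi,\sigma(\tau))-\tau|\le \frac r2\qquad\text{and}\qquad |N_{\sigma(\tau)}(0)|\le\frac\eps2 .
\]

Let $\beta$ be a bump centered at $0$ and $\beta_h(x):=\beta(x/h)$. Denote by $a(\tau)$ the acceleration of $\beta_h$ in the field of $\rho+\sigma(\tau)_\delta+\beta_h$. It is continuous in $\tau$ by \eqref{2.2}. We first choose $\rho\in\cM$ with $(N_\rho(0),g_\rho(0))$ close to $(\xi,v-L\tau^0)$, then choose $\delta$ small, and finally choose $h$ small. By continuity of $\Phi(\zeta,\sigma(\tau))$ in $(\zeta,\tau)$, by \eqref{2.4}, and by \eqref{2.2}, this makes $a(\tau)$ as close as we wish to $v-L\tau^0+\Phi(\xi,\sigma(\tau))$, uniformly on $B$. Thus we can arrange that
\[
\big|L^{-1}(a(\tau)-v)-(\tau-\tau^0)\big|\le r\qquad\text{for }\tau\in B,
\]
that the Newtonian acceleration of $\beta_h$ is within $\eps$ of $\xi$, and that a horizontal plane strictly separates the support of $\beta_h$ from those of all $\rho+\sigma(\tau)_\delta$.

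The map $\tau\mapsto\tau-L^{-1}(a(\tau)-v)$ now sends $B$ into itself, and Brouwer's theorem yields $\tau\in B$ with $a(\tau)=v$. A vertical translation turns $\rho+\sigma(\tau)_\delta$ and $\beta_h$ into the required $\rho_+$ and $\rho_-$.

\smallskip
{\it Step 6: Proof of} (ii). This does not use Steps 1--5. By Lemma \ref{L.1.2}(iii), we can choose $t$ with $\kappa(t)<0$. Let $\xi:=te_3$ and $m\le1$. The Newtonian field of \eqref{1.6} is $N_0+mW$, where
\[
N_0:=tE(\cdot-e_3),\qquad W(x):=\sum_{k=1}^JW_0(2^kx),\qquad W_0:=E(\cdot-e_1)+E(\cdot+e_1).
\]
We have $N_0(0)=\xi$ and $W_0(0)=0$. Moreover, $|W_0(x)|\le C\min\{|x|,|x|^{-2}\}$ outside the balls of radius $\frac14$ about $\pm e_1$. The balls $B_k^\pm$ with centers $\pm2^{-k}e_1$ and radii $2^{-k-2}$ are disjoint, and outside their union we obtain
\begin{equation}\label{2.9}
|W(x)|\le C\min\{2^J|x|,1,|x|^{-2}\}.
\end{equation}
All constants in this step are independent of $m$ and $J$.

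We decompose
\[
A(N_0+mW)=A(N_0)+mDA(\xi)W+\Psi_\xi(mW)+R,
\]
so that $R=A(N_0+mW)-A(N_0)-A(\xi+mW)+A(\xi)$. By \eqref{1.3}, we have $|R(x)|\le C|x|^\alpha$ for $|x|\le\frac34$ and $|R(x)|\le C|x|^{-2\alpha}$ for $|x|\ge\frac34$. So the first and last terms contribute $O(1)$ to $g_\rho(0)$. The second term contributes nothing because $W$ is odd and $K$ is even.

The third term contributes $\int K(x)\Psi_\xi(mW(x))\,dx$. By \eqref{1.7} and \eqref{2.9}, the part of this integral outside the balls is $O(m^2J)$. On $B_k^\pm$ we substitute $x=2^{-k}(\pm e_1+\sqrt m\,z)$, with $|z|<(4\sqrt m)^{-1}$. Then
\[
mW(x)=E(z)+O(m),\qquad |mW(x)|\le C|z|^{-2},\qquad K(x)\,dx=m^{3/2}K(\pm e_1+\sqrt m\,z)\,dz .
\]
By \eqref{1.7}, \eqref{1.8}, and dominated convergence, the integral over $B_k^\pm$ equals
\[
m^{3/2}\big(\kappa(t)K(e_1)\xi+o(1)\big)=m^{3/2}\Big(\frac{t\kappa(t)}{4\pi}e_3+o(1)\Big)
\]
as $m\to0$, uniformly in $k$ and $J$. Altogether,
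\[
g_\rho(0)\cdot e_3=\Big(\frac{t\kappa(t)}{2\pi}+o(1)\Big)m^{3/2}J+O(1),
\]
which proves (ii) and finishes the proof of the theorem.
\smallskip

For Remark 2 we use the conservation laws of \eqref{1.1} \cite{M10}, which can be checked as follows. Let $\rho\in C_c^\infty(\R^3)$, let $X$ generate a translation or a rotation about $0$, and let $Q(s):=\int_0^sz\nu(z)\,dz$. Then $4\pi\PP[\rho X]=\nabla(X\cdot\nabla u)$, and symmetry of $\PP$ gives
\[
4\pi\int\rho X\cdot g_\rho\,dx=-\int\nu(|\nabla u|)\nabla u\cdot\nabla(X\cdot\nabla u)\,dx=-\lim_{r\to\infty}\int_{|x|=r}Q(|\nabla u|)\,X\cdot\hat x\,dS=0 .
\]
The last equality holds because $X\cdot\hat x$ is bounded and $Q(|\nabla u|)=O(|x|^{-2-2\alpha})$. So the total force and the total torque vanish. The torque on $\rho_-$ about its center vanishes because $\rho_-$ is spherically symmetric and $g_\rho$ is a gradient. When $v=0$, so does the force on $\rho_-$, and then the force and torque on $\rho_+$ vanish too.

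For Remark 3, use \eqref{2.3} to find $\rho\in\cM$ with $g_\rho(0)\cdot e_3<0$, and let $M:=\max\rho$. Then $\rho$ is a weak-$*$ limit of functions $M\chi_{\Omega_k}$, where the $\Omega_k$ are unions of small cubes joined by thin tubes, all contained in a fixed compact subset of $H$. By \eqref{2.2}, the ball $M\chi_{\{|x|<1/k\}}$ is repelled by $M\chi_{\Omega_k}$ for large $k$, and this is stable under adding a small third body. The same argument shows that a ball of density $-M$ is attracted, while the conjecture predicts that it is repelled.

For Remark 4, let $\rho=\rho_++\rho_-$ be given by (i) for the function $s^{-1/2}$ and $v=-e_3$. The maps $A_\lambda(\xi):=\lambda^{-1/2}A(\lambda\xi)$ satisfy \eqref{1.3} uniformly in $\lambda\in(0,1]$ and converge to $|\xi|^{-1/2}\xi$ as $\lambda\to0$. Since $\lambda^{-1/2}g_{\lambda\rho}=\PP[A_\lambda(N_\rho)]$, dominated convergence in \eqref{2.1} shows that $\lambda\rho_+$ repels $\lambda\rho_-$ for all small $\lambda$.

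\section{Proof of Lemma \ref{L.1.2}}

Let $n:=\hat\xi$, so that $DA(\xi)=\nu(s)I+s\nu'(s)\,n\otimes n$, and let
\[
V(x):=P_2(n\cdot\hat x)\frac{x}{|x|^3}.
\]
Both $E$ and $V$ belong to $\cX$, and $E=\nabla|x|^{-1}$. The field $V$ is divergence-free on all of $\R^3$ because $P_2(n\cdot\hat x)$ has zero mean on the unit sphere. Direct differentiation gives
\[
(n\cdot E)\,n=\nabla\Big(\frac{1-(n\cdot\hat x)^2}{2|x|}\Big)-V .
\]
Hence $TE=0$ and $T[(n\cdot E)n]=V$, which proves (i).

We turn to (ii). The field $A(\xi+E)-A(\xi)$ is $O(|x|^{-2})$, so it belongs to $\cX$, and it is locally H\"older continuous away from $0$. Thus $d_\xi$ is divergence-free, and continuous away from $0$. With $F:=\Psi_\xi(E)$, part (i) gives
\begin{equation}\label{3.1}
d_\xi=s\nu'(s)V+TF .
\end{equation}
By \eqref{1.7}, we have $|F(x)|\le C\min\{|x|^{-2},|x|^{-4}\}$, so $F\in L^1\cap L^{5/4}$. Since $A$ is $C^2$ near $\xi$, we also have $|\nabla F(x)|\le C|x|^{-5}$ for large $|x|$.

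Apply \eqref{2.1} to $F$ with $r=|x|/2$. The first two terms are $O(|x|^{-4})$ as $|x|\to\infty$. The third equals $\int_{|z-x|>|x|/2}K(z-x)F(z)\,dz$. On its domain of integration, $|x|^3(K(z-x)-K(x))$ is bounded, and it tends to $0$ for each fixed $z$. So by dominated convergence and \eqref{1.8},
\[
TF(x)=\kappa(s)K(x)\xi+o(|x|^{-3}).
\]
On $\Pi$ we have $V\cdot e_3=0$ and $e_3\cdot K(x)\xi=\xi_3/(4\pi|x|^3)$. Therefore
\begin{equation}\label{3.2}
d_\xi(x)\cdot e_3=\frac{\kappa(s)\xi_3+o(1)}{4\pi|x|^3}\qquad\text{as $|x|\to\infty$ in $\Pi$.}
\end{equation}

We next show that the total flux of $d_\xi$ through $\Pi$ is zero. Let
\[
I(r):=\int_{H\cap\{|x|=r\}}d_\xi\cdot\hat x\,dS .
\]
The divergence theorem, which applies to continuous divergence-free fields by mollification, yields
\begin{equation}\label{3.3}
\int_{\Pi\cap\{r<|x|<r'\}}d_\xi\cdot e_3\,dS=I(r')-I(r).
\end{equation}
The function $P_2(n\cdot\hat x)$ is even and has zero mean, so $V$ has zero flux through each hemisphere centered at $0$. From \eqref{3.1}, $TF\in L^{5/4}$, and H\"older's inequality we get
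\[
\frac1r\int_r^{2r}|I(z)|\,dz\le Cr^{-2/5}\to0\qquad\text{as }r\to\infty.
\]
For small $r$ we use instead that $A(E)\in\cX$ is a spherically symmetric radial field, and hence a gradient. This gives
\[
d_\xi=T[A(\xi+E)-A(E)-A(\xi)].
\]
By \eqref{1.3}, the field in the brackets is bounded and is $O(|x|^{-2\alpha})$ at infinity. So $d_\xi\in L^p$ with $p:=3/\alpha$, and
\[
\frac1r\int_r^{2r}|I(z)|\,dz\le Cr^{2-\alpha}\to0\qquad\text{as }r\to0.
\]
It follows that \eqref{3.3} tends to $0$ along some sequences $r\to0$ and $r'\to\infty$. If $d_\xi\cdot e_3$ did not take both signs on $\Pi\setminus\{0\}$, it would then vanish there identically. When $\kappa(s)\xi_3\ne0$, this contradicts \eqref{3.2}, and (ii) is proved.

For (iii) we substitute $\eta=E(x)$ in \eqref{1.8}, as in the derivation of the Holtsmark distribution (see \cite{Ch}). Then $dx=\frac12|\eta|^{-9/2}d\eta$, and symmetrization in $\eta$ gives
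\begin{equation}\label{3.4}
\kappa(|\xi|)\xi=\cL A(\xi),\qquad \cL f(\xi):=\frac14\int_{\R^3}\frac{f(\xi+\eta)+f(\xi-\eta)-2f(\xi)}{|\eta|^{9/2}}\,d\eta .
\end{equation}
The operator $\cL$ is a negative multiple of $(-\Delta)^{3/4}$. By treating $|\eta|\le1$ and $|\eta|>1$ separately, we see that each Schwartz vector field $\varphi$ satisfies
\begin{equation}\label{3.5}
\int(1+|\xi|)|\cL\varphi|\,d\xi\le C\int(1+|\xi|)\big(|\varphi|+|D^2\varphi|\big)\,d\xi .
\end{equation}
Since $|A(\xi)|\le C(1+|\xi|)$ and $A$ is $C^2$ away from $0$, Fubini's theorem shows that $\int A\cdot\cL\varphi\,d\xi=\int\varphi\cdot\cL A\,d\xi$ when $\varphi\in C_c^\infty(\R^3\setminus\{0\})$.

Let $\chi_k\in C_c^\infty(\R^3\setminus\{0\})$ be standard cut-off functions with values in $[0,1]$, equal to $1$ for $\frac1k\le|\xi|\le k$. For a Schwartz field $\varphi$, the right-hand side of \eqref{3.5} with $(1-\chi_k)\varphi$ in place of $\varphi$ tends to $0$. Indeed, the region $|\xi|\le\frac1k$ contributes $O(k^{2}k^{-3})$. Therefore
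\begin{equation}\label{3.6}
\int A\cdot\cL\varphi\,d\xi=\lim_{k\to\infty}\int\chi_k(\xi)\,\kappa(|\xi|)\,\xi\cdot\varphi(\xi)\,d\xi .
\end{equation}

Suppose that $\kappa\equiv0$. Every field whose Fourier transform lies in $C_c^\infty(\R^3\setminus\{0\})$ equals $\cL\varphi$ for some Schwartz field $\varphi$. So \eqref{3.6} shows that the Fourier transform of $A$ is supported at the origin. Then $A$ is a polynomial of at most linear growth with $A(0)=0$, which means that $\nu$ is constant.

Finally, let $\nu$ be non-increasing and non-constant, and take $\varphi(\xi):=\xi e^{-|\xi|^2/4}$. Then
\[
e^{\tau\Delta}\varphi(\xi)=(1+\tau)^{-5/2}\,\xi\, e^{-|\xi|^2/(4+4\tau)},
\]
and a change of variables gives
\[
G(\tau):=\int A\cdot e^{\tau\Delta}\varphi\,d\xi=\int\nu\big(\sqrt{1+\tau}\,|\xi|\big)|\xi|^2e^{-|\xi|^2/4}\,d\xi .
\]
So $G(\tau)<G(0)$ for all $\tau>0$. Comparison of Fourier symbols shows that for some $c>0$,
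\[
\cL\varphi=c\int_0^\infty(e^{\tau\Delta}\varphi-\varphi)\,\tau^{-7/4}\,d\tau .
\]
Because $\int(1+|\xi|)|e^{\tau\Delta}\varphi-\varphi|\,d\xi\le C\min\{\tau,1\}$, we may integrate this identity against $A$, and obtain
\[
\int A\cdot\cL\varphi\,d\xi=c\int_0^\infty\big(G(\tau)-G(0)\big)\tau^{-7/4}\,d\tau<0 .
\]
Since $\xi\cdot\varphi(\xi)\ge0$, it follows from \eqref{3.6} that $\kappa$ takes a negative value. This proves (iii) and the lemma.

\end{document}
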